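# Exact entanglement thresholds for "more indistinguishability with less entanglement"

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mix each state of an ensemble with the least amount of white noise that makes it separable. Saha, Sen, Srivastava and Sen proved that this cannot make two equally entangled states easier to discriminate. For unequal entanglements they reported a numerical threshold, 0.073, on the random robustness of two pure two-qubit states. We prove a threshold theorem for ensembles of any size, pure or mixed, shared by any number of parties. For global measurements, the optimal threshold is given by one operator inequality and does not depend on the size of the ensemble. It equals $1.512\ldots$ for two qubits and $1.92\ldots$ for a qubit and a qutrit. For two pure bipartite states we determine the threshold in every total dimension $d$. It grows as $(d/2)^{2/3}$, and for two qubits it lies between 0.88 and 0.89, which corrects the reported value. For every bipartite measurement scheme between LOCC and global, the threshold is of order $d$ for arbitrary priors and of order $\sqrt d$ for equal priors. We also find the optimal constant in the known upper bound on the success probability.

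## I. Introduction

In minimum-error state discrimination, a state is drawn from a known ensemble and must be identified from one measurement. The optimal success probability has a closed form for two states [1] and is the value of a semidefinite program in general [2]. Its relation to entanglement is subtle. Product states can be hard to distinguish by local operations and classical communication (LOCC) [3], and a less entangled set can be harder than a more entangled one [4]. Robustness of entanglement limits the number of locally distinguishable states [5]. The gap between local and global measurements is the subject of data hiding [6,7].

Saha, Sen, Srivastava and Sen [8] compared an ensemble with its *closest separable ensemble*. The latter is obtained by adding to each state an amount of white noise equal to its random robustness of entanglement (RRE) [9]. They bounded each success probability in terms of the other. They also proved that two states of equal RRE are at least as distinguishable as their separable counterparts, and called this "more indistinguishability with less entanglement".

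When the RREs differ, the states receive different amounts of noise, and the noise itself carries information about the label. The separable ensemble can then be the easier one. A numerical optimization in Ref. [8] indicated that this cannot happen for two pure two-qubit states whose RREs exceed 0.073. We know of no proof of a threshold in any setting.

Here we prove that thresholds exist and compute them. Our main result, Theorem 2, characterizes the global threshold exactly for every multiparty system. The table lists the values and bounds that we obtain. For comparison, the largest bipartite RRE in total dimension $d$ is $d/2$.

| Ensembles | System | Measurements | Threshold |
|---|---|---|---|
| all | two qubits | global | $1.512\ldots$ (exact) |
| all | qubit and qutrit | global | $1.92\ldots$ (exact) |
| two pure states | two qubits | global | exact, in $(0.88,\,0.89)$ |
| two pure states | bipartite | global | exact, $\sim(d/2)^{2/3}$ |
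| all | bipartite, $d\ge33$ | LOCC to global | in $[\,d-\sqrt{d(d+1)/2},\ 2d/5\,]$ |
| equal priors | bipartite, $d>4$ | LOCC to global | in $[\sqrt{(d+1)/2}-1,\ \sqrt{2d}\,]$ |

The proof of Theorem 2 treats the addition of noise as a nonlinear trace-preserving map and asks when it preserves the operator order. This follows an idea of Crandall and Tartar [10], who showed that an integral-preserving map is nonexpansive in $L^1$ exactly when it preserves order.

Section II fixes notation and lists the known facts we use. Section III contains the sharp upper bound, the threshold theorem and an example. Section IV evaluates the threshold for the smallest systems and for pairs of pure states. Section V treats local measurements, and Sec. VI concludes.

## II. Preliminaries

### A. Random robustness and witnesses

Consider $m\ge2$ parties, each of dimension at least two, with total dimension $d$. Fix $k\in\{2,\dots,m\}$, and let "separable" mean $k$-separable. The RRE $R(\rho)$ is the least $R\ge0$ for which

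$$\sigma(\rho)=\frac{\rho+R\,I/d}{1+R}\tag{1}$$

is separable. Let $R_{\max}$ be its largest value. For a unit vector $|\psi\rangle$ we write $\psi$ for the projector.

A *witness* is a Hermitian operator of unit trace with nonnegative expectation in all separable states. The witnesses form a compact convex set, and by duality [11],

$$R(\rho)=\max\Big\{0,\ \max_W\,(-d\operatorname{Tr}W\rho)\Big\}.\tag{2}$$

A maximizer is called *optimal* for $\rho$. Let $\Lambda$ be the largest eigenvalue of any witness. We use three published facts, with $\Gamma$ denoting partial transposition.

1. A bipartite pure state with Schmidt coefficients $a_1\ge a_2\ge\cdots$ has $R=d\,a_1a_2$ [9]. Hence $R_{\max}=d/2$ for two parties. An optimal witness is the partial transpose of a singlet on the two leading Schmidt vectors, and it has operator norm $1/2$.
2. The operator $I+K$ is fully separable if $K$ is Hermitian and $\|K\|_2\le2^{1-m/2}$ [12]. Hence every witness has $\|W\|_2\le2^{m/2-1}$, and $\Lambda\le2^{m/2-1}$.
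3. For two qubits, and for a qubit and a qutrit, every witness has the form $Q_1+Q_2^\Gamma$ with $Q_1,Q_2\ge0$ [13].

### B. Minimum-error discrimination

Let $\eta=\{p_b,\rho_b\}$ be an ensemble with positive priors. Put $R_b=R(\rho_b)$ and $\sigma_b=\sigma(\rho_b)$. The closest separable ensemble is $\epsilon_\eta=\{p_b,\sigma_b\}$. We write $R_-$ and $R_+$ for the smallest and largest $R_b$, and $p_{\max}$ for the largest prior.

A *scheme* $X$ is a set of measurements that includes guessing without measuring. Examples are local operations (LO), LOCC, and all global measurements (G). The success probability is

$$P_X(\eta)=\sup_{\{M_b\}\in X}\sum_bp_b\operatorname{Tr}M_b\rho_b .$$

For global measurements [2],

$$P_G(\eta)=\min\{\operatorname{Tr}Y:\ Y\ge p_b\rho_b\text{ for all }b\}.\tag{3}$$

For two states this equals $\frac12(1+\|p_1\rho_1-p_2\rho_2\|_1)$ [1].

### C. Thresholds

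The phenomenon of Ref. [8] is the inequality

$$P_X(\epsilon_\eta)\le P_X(\eta).\tag{$\star$}$$

The *threshold* of a family of ensembles is the infimum of those $r\ge0$ for which every member with $R_-\ge r$ satisfies $(\star)$. We write $r_X$ for the family of all ensembles and $r_X^{\rm eq}$ for ensembles with equal priors. We write $r^{\rm pure}$ for pairs of pure states under global measurements.

The general bounds of Ref. [8] are

$$(1+R_-)P_X(\epsilon_\eta)-\max_bp_bR_b\ \le\ P_X(\eta)\ \le\ (1+R_+)P_X(\epsilon_\eta).\tag{4}$$

The left inequality already implies $(\star)$ whenever all the $R_b$ are equal. A threshold is therefore informative only if it is below $R_{\max}$.

## III. Bounds on the probability of success

### A. Upper bound

We first replace the constant on the right of Eq. (4) by the optimal one.

**Theorem 1.** *For every ensemble and every scheme,*

$$P_X(\eta)\le\frac{1+R_+}{1+R_+/d}\,P_X(\epsilon_\eta).$$

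*For $X=G$, equality is attained at every value of $R_+\in[0,R_{\max}]$.*

*Proof.* Since $I\ge\rho_b$, Eq. (1) gives $\sigma_b\ge\frac{1+R_b/d}{1+R_b}\rho_b$. The coefficient decreases with $R_b$, which proves the bound.

By continuity and convexity, every $R\in[0,R_{\max}]$ is the RRE of a pure state. Take its $d^2$ images $\psi_b$ under products of local Weyl operators, with equal priors. They all have RRE $R$, and $\sum_b\psi_b=dI$. The measurement $\{\psi_b/d\}$ gives $P_G(\eta)\ge1/d$. The choice $Y=\frac{1+R/d}{1+R}\,I/d^2$ in Eq. (3) gives $P_G(\epsilon_\eta)\le\frac{1+R/d}{d(1+R)}$. Equality follows. ∎

### B. Lower bound: the exact threshold

Call $(\rho,W,H)$ a *triple* if $\rho$ is a full-rank entangled state, $W$ is optimal for $\rho$, and $H$ is any state. With $R=R(\rho)$ and $w=-d\operatorname{Tr}WH$, define

$$L(\rho,W,H)=(1+R)H+(R^2+w)\frac Id+(R-w)\rho .\tag{5}$$

Let $r_*$ be the supremum of $R(\rho)$ over the triples for which $L$ is not positive semidefinite, with $r_*=0$ if there are none.

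**Theorem 2.** *For any number of parties and any dimensions, $r_G=r_*$. More precisely:*

*(a) Every ensemble with $R_-\ge r_*$ satisfies $P_G(\epsilon_\eta)\le P_G(\eta)$.*

*(b) For every $0\le r<r_*$ and every $N\ge2$, there is an $N$-state ensemble with $R_->r$ and $P_G(\eta)=p_{\max}<P_G(\epsilon_\eta)$.*

*Proof.* For a nonzero operator $A\ge0$, put $\hat A=A/\operatorname{Tr}A$ and

$$\Phi_r(A)=tA+(1-t)(\operatorname{Tr}A)\frac Id,\qquad t=\frac1{1+\max\{r,R(\hat A)\}}.\tag{6}$$

This map is continuous, homogeneous and trace preserving. If $R(\rho)\ge r$, then $\Phi_r(p\rho)=p\,\sigma(\rho)$.

Let $A>0$, let $H$ be a state, and put $A_s=A+sH$. The function $g(s)=\max_W(-d\operatorname{Tr}WA_s)$ is a maximum of affine functions over a compact set. Its right and left derivatives are therefore the largest and smallest values of $w$ among the maximizing witnesses.

Suppose that $R=R(\hat A_s)>r$. Then $R=g(s)/\operatorname{Tr}A_s$, so the one-sided derivatives of $t$ are $\dot t=t^2(R-w)/\operatorname{Tr}A_s$. Consequently,

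$$\frac{d}{ds}\Phi_r(A_s)=tH+(1-t)\frac Id+t^2(R-w)\Big(\hat A_s-\frac Id\Big)=t^2L(\hat A_s,W,H).\tag{7}$$

(a) Take $r=r_*$. The function $t(s)$ is Lipschitz, so it is differentiable almost everywhere. At such a point there are two cases. If $R>r$, the derivative (7) is positive semidefinite by the definition of $r_*$. Otherwise $t$ is at its maximum, so $\dot t=0$ and the derivative is $tH+(1-t)I/d\ge0$. Integrating, and passing to singular $A$ by continuity, we obtain

$$0\le A\le B\quad\Longrightarrow\quad\Phi_r(A)\le\Phi_r(B).\tag{8}$$

Now let $Y$ attain the minimum in Eq. (3) for $\eta$. By Eq. (8), $\Phi_r(Y)\ge\Phi_r(p_b\rho_b)=p_b\sigma_b$ for every $b$. Hence

$$P_G(\epsilon_\eta)\le\operatorname{Tr}\Phi_r(Y)=\operatorname{Tr}Y=P_G(\eta).$$

(b) Choose a triple with $R(\rho)>r$ and a unit vector with $\langle v|L|v\rangle<0$. This expectation is affine in $w$, so we may assume that $w$ is largest or smallest among the optimal witnesses. By Eq. (7), a one-sided derivative of $\langle v|\Phi_r(\rho+sH)|v\rangle$ at $s=0$ is negative. Since $\rho$ has full rank, there are operators $0<A\le B$ close to $\rho$ with

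$$\langle v|\Phi_r(A)-\Phi_r(B)|v\rangle>0,\qquad R(\hat A),\,R(\hat B)>r.$$

Form an ensemble from the weighted states $B$ and $N-1$ copies of $A$, rescaled to total weight one. The choice $Y=B$ in Eq. (3) shows that $P_G(\eta)=\operatorname{Tr}B=p_{\max}$. For $\epsilon_\eta$, measure $\{v,I-v\}$, and guess the first copy of $A$ on the outcome $v$ and $B$ otherwise. This succeeds with probability $\operatorname{Tr}B+\langle v|\Phi_r(A)-\Phi_r(B)|v\rangle>p_{\max}$. ∎

In part (b), no measurement on the entangled ensemble beats a blind guess, yet a measurement helps once the entanglement is removed.

**Corollary 1.** *We have*

$$r_G\le\max\Big\{\sqrt{d\Lambda},\ \tfrac12\Big(\sqrt{d^2+4(d-1)R_{\max}}-d\Big)\Big\}.$$

*For two parties, $r_G\le\max\{\sqrt d,\ \frac12(\sqrt{3d^2-2d}-d)\}$. For full separability and $d>4$, we have $r_G<R_{\max}$ for any number of parties.*

*Proof.* Every triple has $-d\Lambda\le w\le R_{\max}$. If $w\le R$, we drop the first and last terms of Eq. (5). If $w>R$, we drop the first term and use $\rho\le I$. Together these give

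$$L\ \ge\ \min\{R^2+w,\ R^2+dR-(d-1)R_{\max}\}\,\frac Id.\tag{9}$$

The general bound follows, and Facts 1 and 2 give its bipartite form.

The second entry of the maximum is always below $R_{\max}$. For full separability, a singlet shared by two of the parties shows that $R_{\max}\ge d/2$. Fact 2 gives $\sqrt{d\Lambda}<d/2$ when $d>2^{m/2+1}$. This holds for all $m\ge3$, because $d\ge2^m$, and for $m=2$ with $d>4$. ∎

The remaining case of two qubits is settled by Theorem 3.

**Remark 1.** Suppose that $0<\delta\le r/(1+r)$ and that $L\ge\delta(1+R)^2I/d$ for all triples with $R>r$. The integration leading to Eq. (8) then gives $\Phi_r(B)-\Phi_r(A)\ge\delta\operatorname{Tr}(B-A)\,I/d$. We may therefore subtract $\delta\,(P_G(\eta)-p_{\max})I/d$ from $\Phi_r(Y)$. For $R_-\ge r$ this yields

$$P_G(\epsilon_\eta)-p_{\max}\le(1-\delta)\,\big(P_G(\eta)-p_{\max}\big).$$

This is a Doeblin-type estimate; see Ref. [14] for the linear case. By Eq. (9), such a $\delta$ exists whenever $r$ strictly exceeds the bound of Corollary 1. In that range $(\star)$ is strict unless blind guessing is already optimal for $\eta$.

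### C. Example: violations detected by local measurements

Let $m=2$, and let the second party have dimension at least three. Write $|\psi^\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$, and consider

$$A(a,b)=a\,\psi^-+b\,|02\rangle\langle02| .$$

Convexity and the witness of Fact 1 show that $R(\hat A)=\frac d2\,\frac a{a+b}$. The weight of the local outcome $|02\rangle$ after the noise is added is

$$\chi(a,b)=\langle02|\Phi_0(A)|02\rangle=\frac{(a+b)(b+a/2)}{a+b+ad/2}.$$

Take $(a,b)=(q,1-q)$, so that $R=qd/2$. There,

$$\partial_a\ln\chi=\frac1{2-q}-\frac{(1-q)d}{2+qd},$$

which is negative for $q<2-\sqrt{2+2/d}$. For such $q$ and small $s>0$, form an ensemble from $A(q,1-q)\le A(q+s,1-q)$. As in Theorem 2(b), no measurement beats a blind guess, while testing for $|02\rangle$ does so on the separable ensemble.

Next take the states $A(q,1-q)$ and $A(q+s,1-q-s)$ with equal priors. Then $P_G(\eta)=(1+s)/2$. On $\epsilon_\eta$, the same local test succeeds with probability

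$$\frac12\Big(1+\frac{(d+1)\,s}{2(1+R)^2}\Big)+O(s^2).$$

So $(\star)$ fails for small $s$ if $(1+R)^2<(d+1)/2$. We have proved the following.

**Corollary 2.** *For two parties with $d>4$, and every scheme $X$ containing LO,*

$$r_X\ge d-\sqrt{d(d+1)/2},\qquad r_X^{\rm eq}\ge\sqrt{(d+1)/2}-1 .$$

By Corollaries 1 and 2, $0.29<r_G/d<0.37$ for all large $d$.

## IV. The smallest systems and the smallest ensembles

### A. When the system is two qubits, or a qubit and a qutrit

**Theorem 3.** *Let $m=2$ and $d\in\{4,6\}$. Let $x_d$ be the unique solution $x>1$ of*

$$x(x^2+2x-1)=\sqrt{d(1+x^2)} .$$

*Then $r_G=d/(x_d^2+2x_d-1)$. This equals $1.512\ldots$ for $d=4$ and $1.92\ldots$ for $d=6$.*

*Proof.* For $x\ge1$ define

$$f_1(x)=\frac d{x^2+2x-1},\qquad f_2(x)=\frac{\sqrt d\,x}{\sqrt{1+x^2}}.$$

The function $f_1$ decreases from $d/2$ to zero, and $f_2$ increases from $\sqrt{d/2}$. They cross exactly once, at $x_d$. Call their common value $r$. Substitution gives $1.155<x_4<1.156$ and $1.263<x_6<1.264$, and hence the stated digits. In both cases $r^2+dr>d(d-1)/2$, so the second entry in Eq. (9) is positive for $R\ge r$.

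Consider a triple with $R>r$, and put $\mu=R/d$. Write $W=Q_1+Q_2^\Gamma$ by Fact 3. Optimality means

$$\operatorname{Tr}Q_1(\rho+\mu I)+\operatorname{Tr}Q_2(\rho^\Gamma+\mu I)=0 .$$

Both terms are nonnegative. So $Q_1=0$, and $Q_2$ is supported on the eigenspace of $\rho^\Gamma$ with eigenvalue $-\mu$. Since $L$ is affine in $W$, it suffices to treat $W=\phi^\Gamma$ with $\rho^\Gamma|\phi\rangle=-\mu|\phi\rangle$.

The vector $|\phi\rangle$ is entangled. After local unitaries, $|\phi\rangle\propto x|00\rangle+|11\rangle$ with $x\ge1$. Put $z=-\langle01|\rho|10\rangle$. The $|00\rangle$ and $|11\rangle$ components of the eigenvalue equation show that $z$ is real and that

$$\langle00|\rho|00\rangle=z/x-\mu,\qquad\langle11|\rho|11\rangle=xz-\mu .$$

The first equation gives $z\ge x\mu$. The second then gives $\langle11|\rho|11\rangle\ge(x^2-1)\mu$. Positivity of $\rho$ also gives $\langle01|\rho|01\rangle+\langle10|\rho|10\rangle\ge2z\ge2x\mu$. Adding these, we get $1\ge(x^2+2x-1)\mu$, that is, $R\le f_1(x)$.

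Since $R>r$, it follows that $x<x_d$. The largest eigenvalue of $\phi^\Gamma$ is $x^2/(1+x^2)$, so $w\ge-f_2(x)^2>-r^2$. Equation (9) now gives $L\ge0$. Thus $r_*\le r$.

For the converse, take $x>x_d$ and

$$\rho=\frac{2x\,\psi^-+(x^2-1)|11\rangle\langle11|}{x^2+2x-1}.$$

The only negative eigenvalue of $\rho^\Gamma$ is $-1/(x^2+2x-1)$, with eigenvector $|\phi\rangle\propto x|00\rangle+|11\rangle$. So $R=f_1(x)$, and $W=\phi^\Gamma$ is optimal. For $H=|00\rangle\langle00|$, Eq. (5) gives

$$\langle\psi^+|L|\psi^+\rangle=\frac{f_1(x)^2-f_2(x)^2}{d}<0 .$$

A little white noise makes $\rho$ full rank, keeps $W$ optimal, and preserves the strict inequality. Letting $x\downarrow x_d$ gives $r_*\ge r$. ∎

### B. When the ensemble consists of two pure states

Let $m=2$, with arbitrary local dimensions. Put $\nu=1-2/d$ and define

$$F(t,\lambda)=\max_\varphi\Big\{\big[\nu+t(\cos\varphi-\nu)\big]^2+t^2\big[\lambda(\cos\varphi-\nu)+\sin\varphi\big]^2\Big\},\tag{10}$$

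$$t(R)=\frac1{1+R},\qquad\lambda(R)=\frac{\sqrt{d^2/4-R^2}}{1+R}.$$

**Theorem 4.** *The threshold $r^{\rm pure}$ is the unique root in $(0,d/2)$ of $F(t(R),\lambda(R))=1$. Every pair of pure states with $R_-\ge r^{\rm pure}$ satisfies $(\star)$, for all priors. For each $0<R<r^{\rm pure}$, some pair with $R_-=R$ violates it. Moreover, $r^{\rm pure}/(d/2)^{2/3}\to1$ as $d\to\infty$.*

*Proof. The root.* The function $F$ is even and convex in $\lambda$. It is also convex in $t$, with $F(0,\lambda)=\nu^2<1$. Therefore

$$F(t,\lambda)\le1,\quad 0\le t'<t,\quad|\lambda'|\le|\lambda|\quad\Longrightarrow\quad F(t',\lambda')<1 .\tag{11}$$

Both $t(R)$ and $\lambda(R)$ decrease. At $R=0$, the choice $\varphi=\pi$ gives $F>1$. At $R=d/2$, we have $F\le(\nu(1-t)+t)^2<1$. So there is a unique root $r$, with $F>1$ below it and $F<1$ above it.

*A path of pure states.* Identical and orthogonal pairs satisfy $(\star)$ trivially. For any other pair, a weighted pure state in their span can be written as $p\psi=\frac12(|\vec n|+\vec n\cdot\vec\tau)$. Here $\vec\tau$ are the Pauli matrices of the span and $|\vec n|=p$. In these coordinates,

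$$\|p_1\psi_1-p_2\psi_2\|_1=|\vec n_1-\vec n_2| .$$

Move from $\vec n_1$ to $\vec n_2$ along the straight segment, at unit speed. Let $(p,\gamma)$ be polar coordinates in the plane containing the segment and the origin. Then $\dot p=\cos\xi$ and $p\dot\gamma=\sin\xi$ for some angle $\xi$.

Let $t$ be the coefficient in Eq. (6), and write $dt/d\gamma=\ell t$ wherever this derivative exists. Put

$$u=t\cos\xi+\ell t\sin\xi,\qquad c=(\cos\xi-u)/d .$$

The derivative of $\Phi_r(p\psi)$ along the path is $D=u\psi+t\sin\xi\,\frac{d\psi}{d\gamma}+cI$. Its eigenvalues are $c+\frac12\big(u\pm\sqrt{u^2+t^2\sin^2\xi}\big)$, together with $c$ repeated $d-2$ times. Hence $\|D\|_1=\max\{N_1,N_2\}$, where

$$N_1=\sqrt{u^2+t^2\sin^2\xi}+\nu|\cos\xi-u|,$$

$$N_2=|u+2c|+(d-2)|c|=\max\{|\cos\xi|,\ |2\nu u+(1-2\nu)\cos\xi|\}.$$

Write the square root in $N_1$ as $\max_\varphi(u\cos\varphi+t\sin\xi\sin\varphi)$, and maximize over $\xi$ first. This gives $\max_\xi N_1=\sqrt{F(t,\ell)}$.

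Next, $N_2\le1$ holds for all $\xi$ exactly when $t^2\ell^2\le(1-t)\big(t+\frac2{d-2}\big)$. Setting $\varphi=\pi$ in Eq. (10) shows that $F(t,\ell)\le1$ implies the stronger inequality

$$t^2\ell^2\le(1-t)\Big(t+\frac1{d-1}\Big).\tag{12}$$

Thus $F(t,\ell)\le1$ implies $\|D\|_1\le1$.

*Above the root.* The function $t$ is Lipschitz along the path. At a point of differentiability with $R\le r$, it is maximal, so $\ell=0$.

At such a point with $R>r$, let $W$ be the optimal witness of Fact 1, and put $V=-dW$. The function $\operatorname{Tr}V\psi$ touches $R(\psi)$ from below, so the two have the same derivative. Also $d\psi/d\gamma=\frac12(|\psi\rangle\langle\psi^\perp|+|\psi^\perp\rangle\langle\psi|)$ for a unit vector $|\psi^\perp\rangle$ orthogonal to $|\psi\rangle$. Therefore

$$\Big|\frac{dR}{d\gamma}\Big|\le|\langle\psi^\perp|V|\psi\rangle|\le\sqrt{\langle\psi|V^2|\psi\rangle-R^2}\le\sqrt{d^2/4-R^2}.$$

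This says that $|\ell|\le\lambda(R)$.

In both cases $F(t,\ell)\le1$, so $\|D\|_1\le1$ almost everywhere. If $R_-\ge r$, integration gives $\|p_1\sigma_1-p_2\sigma_2\|_1\le\|p_1\psi_1-p_2\psi_2\|_1$, which is $(\star)$.

*Below the root.* Apply the same derivative formula to $\Phi_0$ and the states $\cos\frac\gamma2|00\rangle+\sin\frac\gamma2|11\rangle$, with $0<\gamma<\pi/2$. Here $R=\frac d2\sin\gamma$, so $|\ell|=\lambda(R)$. If $R<r$, some direction $\xi$ has $N_1>1$. Reversing it if necessary, we may assume that $R$ does not decrease along it. A short segment in this direction is expanded in trace norm by $\Phi_0$. Its endpoints, with normalized weights, violate $(\star)$ and have $R_-=R$.

*Large dimension.* Put $R=a(d/2)^{2/3}$ with $a>0$ fixed. Then $t\to0$, $td\to\infty$ and $t\lambda^2\to a^{-3}$. If $a<1$, Eq. (12) with $\ell=\lambda$ fails for large $d$, so $R<r$.

If $a>1$, put $z=1-\cos\varphi$ and $h=tz+2(1-t)/d$. The first term in Eq. (10) is $(1-h)^2$. The second is at most $(t\lambda z+2t\lambda/d+t\sqrt{2z})^2$. Uniformly in $\varphi$, we have $(t\lambda z)^2\le2t\lambda^2h$, while the squares of the other two summands are $o(h)$. The total is at most $1-(2-2a^{-3}-o(1))h<1$. So $R>r$ for large $d$. ∎

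### C. Comparison with the numerical threshold

**Corollary 3.** *For two qubits, $0.88<r^{\rm pure}<0.89$.*

*Proof.* At $R=0.88$, take $\cos\varphi=-3/4$ and $\sin\varphi=-\sqrt7/4$. The two terms in Eq. (10) exceed $0.0271$ and $0.9741$, so $F>1$.

At $R=0.89$, we have $t<0.53$ and $\lambda<0.95$. Evaluate Eq. (10) at $(0.53,0.95)$, using $(a+b)^2\le\frac{14}9a^2+\frac{14}5b^2$ in its second term. The expression is at most

$$0.941+0.146\,|\cos\varphi|-0.111\cos^2\varphi<0.99 .$$

Equation (11) completes the proof. ∎

The value 0.073 reported in Ref. [8] is therefore too small, and a single example confirms this. Take equal priors and

$$|\psi_1\rangle\propto7|00\rangle+|11\rangle,\qquad|\psi_2\rangle\propto5|00\rangle+|11\rangle .$$

Then $R_1=14/25$, $R_2=10/13$ and $1-|\langle\psi_1|\psi_2\rangle|^2=1/325$. With $t_b=1/(1+R_b)$, the Helstrom formula gives

$$P_G(\eta)=\frac12+\frac1{2\sqrt{325}}=0.5277\ldots,$$

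$$P_G(\epsilon_\eta)=\frac12+\frac14\sqrt{(t_1-t_2)^2+\frac{4t_1t_2}{325}}+\frac{t_1-t_2}8=0.5347\ldots$$

The separable pair is the easier one, although $R_-=0.56$.

## V. Local discrimination

Let $m=2$. Equation (3) does not apply to LOCC, so we argue differently. The witnesses that certify the RREs can be measured locally, and they reveal enough about the label to compensate for the noise.

**Lemma 1.** *For every witness $W$, each of $(I+W)/2$ and $(5I+9W)/19$ is an effect of a two-outcome LOCC measurement.*

The first statement also follows from Li's theorem [7] that $\{(I\pm K)/2\}$ is an LOCC measurement for Hermitian $K$ with $\|K\|_2\le1$. The second lies outside that ball for witnesses with $\|W\|_2>5/9$. Operators of the form $W+cI$ are familiar from structural physical approximations [15]. The averaging over phases below is a standard way to build separable operators, as in Ref. [9].

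*Proof.* The partial traces $W_A$ and $W_B$ are states. Name the parties so that $\omega=\|W_A\|_\infty\ge\|W_B\|_\infty$. In an eigenbasis of $W_A$, write $W=\sum_{ij}|i\rangle\langle j|\otimes W_{ij}$. Then $\operatorname{Tr}W_{ij}=\omega_i\delta_{ij}$, and we take $\omega_1=\omega$. If $\omega=1$, then $W=|1\rangle\langle1|\otimes W_{11}$ is a product state and the claims are immediate. So assume $\omega<1$.

Choose weights $0<z_j\le1$. Let $\theta_j$ be independent uniform cube roots of unity, and put

$$|\alpha_\theta\rangle=\sum_j\sqrt{z_j}\,\theta_j|j\rangle,\qquad B_\theta=\sum_{ij}\frac{\bar\theta_i\theta_j}{\sqrt{z_iz_j}}\,W_{ij}.$$

Since $W$ is a witness, $B_\theta\ge0$. Its trace $\beta=\sum_j\omega_j/z_j$ does not depend on $\theta$. Averaging over the phases gives $\mathbb E\,|\alpha_\theta\rangle\langle\alpha_\theta|\le I$ and

$$\mathbb E\,|\alpha_\theta\rangle\langle\alpha_\theta|\otimes B_\theta=W+\sum_i|i\rangle\langle i|\otimes C_i,\qquad C_i=z_i\sum_{j\ne i}\frac{W_{jj}}{z_j}\ge0 .$$

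Call the left side $\beta E_1$. Then $E_1$ is an LOCC effect: Alice's measurement has the outcomes $\theta$ and one rejecting outcome, and Bob tests $B_\theta/\beta$.

If every $C_i\le cI$, then $E_2=\sum_i|i\rangle\langle i|\otimes(I-C_i/c)$ is also an LOCC effect, and $\beta E_1+cE_2=cI+W$. By choosing at random among $E_1$, $E_2$ and rejection, the parties realize $(cI+W)/\kappa$ for any $\kappa\ge\beta+c$.

With all $z_j=1$, we have $\beta=1$ and $C_i\le W_B\le\omega I$. The choice $c=1$ proves the first statement. The choice $c=5/9$ proves the second when $\omega\le4/9$.

Now let $c=5/9$ and $g=1-\omega<c$. Take $z_1=1$ and $z_j=y=g/c$ for $j\ge2$. The operator $S=\sum_{j\ge2}W_{jj}$ satisfies $0\le S\le gI$, so $C_1=S/y\le cI$. For $i\ge2$,

$$C_i\le yW_B+(1-y)S\le\frac{g(1+c-2g)}c\,I\le\frac{(1+c)^2}{8c}\,I\le cI .$$

Finally, $\beta+c=\omega+2c\le19/9$. ∎

**Theorem 5.** *Let $X$ be any scheme containing LOCC. A bipartite ensemble of any size satisfies $P_X(\epsilon_\eta)\le P_X(\eta)$ in each of the following cases:*

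*(a) the priors are equal and $R_-(1+R_-)\ge2d$;*

*(b) the priors are arbitrary, $d\ge33$, and $R_-\ge2d/5$.*

*Proof.* Put $r=R_-$ in case (a) and $r=2d/5$ in case (b). Label the states so that $p_1=p_{\max}$. In case (a), also arrange that $R_1=R_-$. Write $P=P_X(\eta)$, $\Delta=P-p_1\ge0$ and $t_b=1/(1+R_b)$.

Fix a measurement $\{M_b\}\in X$, and put $s_b=\operatorname{Tr}M_b\rho_b$ and $n_b=\operatorname{Tr}M_b/d$. Then

$$\sum_bn_b=1,\qquad0\le s_b\le d\,n_b,\qquad\sum_bp_bs_b\le P .$$

The success probability of this measurement on $\epsilon_\eta$ is

$$\sum_bp_b\big[t_bs_b+(1-t_b)n_b\big]=t_1\sum_bp_bs_b+(1-t_1)\Big(p_1+\sum_bU_b\Big),\tag{13}$$

where

$$U_b=\frac{p_b(R_1-R_b)(s_b-n_b)}{R_1(1+R_b)}-(p_1-p_b)n_b .$$

It suffices to show that $\sum_bU_b\le\Delta$.

For any LOCC effect $E$, one may guess $b$ on the outcome $E$ and $1$ otherwise. Hence $\Delta\ge\operatorname{Tr}E(p_b\rho_b-p_1\rho_1)$. Let $W_b$ be optimal for $\rho_b$. Take $E=(I-W_b)/2$, and then $E=(5I+9W_1)/19$, as Lemma 1 allows. Using Eq. (2), we obtain

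$$p_b(R_b-R_1)\le2d\Delta+(p_1-p_b)(d+R_1),\tag{14}$$

$$p_b(R_1-R_b)\le\tfrac{19}9d\Delta+(p_1-p_b)\big(\tfrac59d-R_1\big).\tag{15}$$

*Indices with $R_b\ge R_1$.* Drop the nonpositive term containing $s_b$, and apply Eq. (14):

$$U_b\le n_b\Big[\frac{2d\Delta}{r(1+r)}+(p_1-p_b)\frac{d-R_1R_b}{R_1(1+R_b)}\Big]\le\frac{2d\Delta}{r(1+r)}\,n_b .\tag{16}$$

The last step uses $p_b=p_1$ in case (a) and $R_1R_b\ge d$ in case (b). In case (a) there are no other indices, and summing Eq. (16) finishes the proof.

*Indices with $R_b<R_1$, in case (b).* Here

$$U_b\le\frac{p_b(R_1-R_b)\,s_b}{R_1(1+R_b)}-(p_1-p_b)n_b .$$

Since $2d/5\le R_b<R_1\le d/2$, we have $\frac{R_1-R_b}{R_1R_b}\le\frac1{2d}$. So $U_b\le n_b(\frac32p_b-p_1)$, which is nonpositive if $p_b\le\frac23p_1$.

Let $J$ be the set of remaining indices, for which $p_b>\frac23p_1$. Apply Eq. (15), and note that $s_b(\frac59d-R_1)\le\frac7{45}d^2n_b\le r^2n_b$. This gives

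$$U_b\le\frac{19\,d\Delta}{9\,r(1+r)}\,s_b\qquad(b\in J).\tag{17}$$

The left side of Eq. (13) is at most $P/(1+r)+p_1$. This is at most $P$ if $P\ge(1+r)p_1/r$, so we may assume the opposite inequality. Then

$$\sum_{b\in J}s_b\le\frac{3P}{2p_1}\le\frac{3(1+r)}{2r}.$$

Summing Eqs. (16) and (17), we conclude that

$$\sum_bU_b\le\Big(2+\frac{19}6\Big)\frac{d\Delta}{r^2}=\frac{775}{24\,d}\,\Delta\le\Delta$$

for $d\ge33$. ∎

Theorem 5 and Corollary 2 give the last two rows of the table.

**Remark 2.** Part (a) extends to LO at the cost of a constant. Matthews, Wehner and Winter [6] proved that, for any two bipartite states, local measurements produce outcome distributions at $\ell_1$ distance at least $\|\rho-\rho'\|_2/\sqrt{153}$. Equation (2) and Fact 2 give $|R(\rho)-R(\rho')|\le d\|\rho-\rho'\|_2$. For equal priors, Eq. (14) therefore holds for LO with $25d$ in place of $2d$. Hence $r_{\rm LO}^{\rm eq}\le5\sqrt d$.

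## VI. Conclusion and discussion

The phenomenon of more indistinguishability with less entanglement needs neither equal entanglements nor two-element ensembles. Under global measurements, it holds for all ensembles above an optimal threshold. That threshold is the level of robustness above which the addition of noise, in the form (6), preserves the operator order. We computed it for two qubits and for a qubit and a qutrit. We also computed the threshold for two pure states in all bipartite dimensions, correcting the numerical value of Ref. [8].

In large bipartite dimension three scales appear: $\sqrt d$ for equal priors, $d^{2/3}$ for two pure states, and $d$ for general ensembles. The first and last are the same for LOCC as for global measurements.

Several questions remain open. For bipartite systems with $d>6$, we have bounded the supremum $r_*$ but not evaluated it, and its asymptotic constant is known only to lie between $1-1/\sqrt2$ and $(\sqrt3-1)/2$. Our LOCC bound for arbitrary priors requires $d\ge33$, so the two-qubit LOCC threshold is unknown. For $k$-separability with $k<m$, Theorem 2 is exact, but we have not shown that $r_*<R_{\max}$.

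The proof of Theorem 2 uses only that the separable states form a closed convex set with $I/d$ in its interior. It therefore applies unchanged to any other resource whose free states have this property.
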